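\documentclass[a4paper,12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\T{\mathsf{T}}
\def\NN{\mathscr{N}(0,1)}
\def\dto{\stackrel{d}{\to}}
\def\av#1{\langle #1\rangle}
\def\Lim{\mathop{\overline{\lim}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The cost of exhaustive search in random graphs:\\
limit laws for all edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be the cost of the naive exhaustive search for a maximum
independent set in the random graph $\mathscr{G}_{n,p}$. Banderier,
Hwang, Ravelomanana and Zacharovas found its mean for fixed $p$ and
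left its variance and limit law open. We determine the variance and
prove that the limit law is normal. More generally, for an arbitrary
sequence $p=p(n)$, we show that $\log X_n$ is asymptotically normal if
and only if $n^2p(1-p)\to\infty$. The mean stops describing the
typical cost at $p\asymp n^{-2/3}(\log n)^{4/3}$, where the law is
log-normal. The hardest case is $p\sim d/n$, for which we prove a
central limit theorem for the logarithm of the number of independent
sets, for every $d>0$.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{independent} if it spans no
edge. The most direct way to compute the largest size $\alpha(G)$ of
such a set is to branch on a vertex $v$:
\[
 \alpha(G)=\max\{\alpha(G-v),\,1+\alpha(G-N^*(v))\},
\]
where $N^*(v)$ consists of $v$ and its neighbors. We always branch on
the vertex with the smallest label. The \emph{cost} is defined by
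\begin{equation}\label{rec}
 X(G)=X(G-v)+X(G-N^*(v)),
\end{equation}
with $X(G)=0$ if $G$ has no vertex and $X(G)=1$ if it has one. Let
$X_n$ be the cost when $G$ follows the $\mathscr{G}_{n,p}$-model, and
put $\mu_n:=\E X_n$, $q:=1-p$ and $\kappa:=1/q$.

For fixed $p$, \citet{Ch77} and \citet{Pi82} placed the cost of a class
of such algorithms on the scale $n^{c\log n}$. \citet{BHRZ} obtained a
precise asymptotic approximation to $\mu_n$, including its periodic
factor, and \citet{BCDP} gave upper and lower bounds on the expected
cost when $p$ varies with $n$. The distribution is harder to reach,
because the two terms in \eqref{rec} are dependent. Banderier et al.\
therefore studied a variable $Y_n$ obeying the same recurrence with
independent terms. They proved that $Y_n$ is asymptotically normal, with
$\V(Y_n)\sim\frac p{2q}n^{-2}(\log_\kappa n)^3\mu_n^2$. Their
simulations suggested that $X_n$ is normal too, and that
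$\V(X_n)/\V(Y_n)$ might grow like a power of $n$. We know of no later
result on either question.

We will show that, for fixed $p$,
\begin{equation}\label{fixed}
 \V(X_n)\sim\frac p{2q}\,\frac{(\log_\kappa n)^4}{n^2}\,\mu_n^2,
 \qquad \frac{X_n-\mu_n}{\sqrt{\V(X_n)}}\dto\NN .
\end{equation}
Thus the dependence multiplies the variance by just $\log_\kappa n$.

What happens when $p$ varies? We prove that \emph{$\log X_n$ is
asymptotically normal if and only if $n^2pq\to\infty$}. The table gives
the details; here $p_*:=n^{-2/3}(\log n)^{4/3}$, $\delta>0$ is fixed,
and $v_n\sim p(\log_\kappa np)^4/(2qn^2)$.
\begin{center}\small
\begin{tabular}{lll}\hline
Range & Limit law & Variance\\\hline
$n^{-2}\ll q\ll1$ & $X_n$ normal & \\
$p_*\ll p\le1-\delta$ & $X_n$ normal & $\V(X_n)\sim v_n\mu_n^2$\\
$p\sim cp_*$ & $X_n/\mu_n$ log-normal &
 $\V(X_n)\sim(e^{1/(162c^3)}-1)\mu_n^2$\\
$n^{-1}\ll p\ll p_*$ & $\log X_n$ normal & $\V(\log X_n)\sim v_n$\\
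$p\sim d/n$ & $\log X_n$ normal & $\V(\log X_n)\sim v(d)n$\\
$n^{-2}\ll p\ll n^{-1}$ & $\log X_n$ normal &
 $\V(\log X_n)\sim\frac12(\log\frac43)^2n^2p$\\\hline
\end{tabular}
\end{center}

The scale $v_n$ has a simple explanation. The cost counts certain
independent sets, most of which have $k\approx\log_\kappa np$ vertices.
One edge then changes $\log X_n$ by about $k^2/(qn^2)$, and the number
of edges has variance about $n^2pq/2$. The resulting passage from a
normal to a log-normal law is familiar from \citet{Ja94} for spanning
subgraphs and from \citet{KLS} for the Ising model. Recently
\citet{Bo26} proved concentration of the number of maximal cliques for
fixed $p$, also by splitting pairs of sets according to their overlap.

When $p\sim d/n$, the number of edges no longer explains all the
fluctuations, and we must show that the effect of an edge is determined
by its neighborhood. Central limit theorems have been derived from such
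locality by \citet{Ca21} for optimization problems, by \citet{SAT} for
random 2-SAT, and by \citet{Ising} for the ferromagnetic Ising model.
Their proofs rest on correlation decay or on ferromagnetic inequalities,
and neither is available for independent sets when $d$ is large. Our
main new step is to find the density of a random independent set first,
and to build it into the tree recursion. The modified recursion turns
out to contract for every $d$.

Section~\ref{sec:ec} states the main theorem and extends the formula for
$\mu_n$ to $np\to\infty$. Section~\ref{sec:var} proves \eqref{fixed} and
the log-normal law. Sections~\ref{sec:sp} and~\ref{sec:bd} treat sparse
graphs, and Section~\ref{sec:dense} treats $p\to1$.

\medskip\noindent\textbf{Notations}. The graph $G$ has vertex set
$\{1,\dots,n\}$ and $S$ edges among $N:=\binom n2$ pairs. It has $Z$
independent sets, the empty set included; $F:=\log Z$ and
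$\bar Z:=\E Z$. Brackets $\av\cdot$ denote the average, given $G$, over
independent uniformly chosen independent sets $I,J,\dots$, and
$\sigma_i:=1\{i\in I\}$. We write $(j)_s:=j(j-1)\cdots(j-s+1)$.
Positive constants $c,C$ may depend on fixed parameters, and on
$\limsup p$ when this is assumed to be less than $1$.

\section{Expected cost}\label{sec:ec}

\subsection{Preliminaries and main result}

\paragraph{What the cost counts.}
For a set $I$ of vertices, let $D(I)$ be the number of $w>\max I$ such
that $I\cup\{w\}$ is independent, where $\max\emptyset:=0$. Put
$\xi_I:=1\{D(I)\ge1\}$. Then
\begin{equation}\label{count}
 X_n=\sum_I\xi_I,\qquad Z-1=\sum_ID(I).
\end{equation}
Indeed, the first sum has the right initial values, and splitting it
according to whether $I$ contains the smallest vertex gives \eqref{rec}.
The second identity is obtained by deleting the largest element of a
nonempty independent set. If $|I|=a$, then
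\[
 \E\xi_I=q^{\binom a2}\theta_I,\qquad\theta_I:=1-(1-q^a)^{n-\max I}.
\]
The expected number of independent $a$-sets is
$w_a:=\binom naq^{\binom a2}$. This sequence is log-concave, since
$w_{a+1}/w_a=(n-a)q^a/(a+1)$.

\paragraph{Differences.}
For a pair $e$, let $\Delta_ef:=f(G-e)-f(G+e)$. Let $G_s$ be obtained
from $G$ by resampling each pair with probability $1-s$, and put
$\T f:=\int_0^1\E(f(G_s)\mid G)\,ds$. The Fourier--Walsh expansion gives
the standard relations
\begin{gather}
 \operatorname{Cov}(f,g)=pq\sum_e\E(\Delta_ef\cdot\T\Delta_eg),
 \label{cov}\\
 pq\sum_e(\E\Delta_ef)^2\le\V(f)\le pq\sum_e\E(\Delta_ef)^2.\label{ES}
\end{gather}
For $e=\{i,j\}$ we have
\begin{equation}\label{DF}
 \Delta_eF=-\log(1-\av{\sigma_i\sigma_j}_{G-e}),\qquad
 \av{\sigma_i\sigma_j}_{G-e}\le\tfrac14.
\end{equation}
Since $Z(G-v)\le Z(G)\le2Z(G-v)$, the bounded differences inequality,
applied vertex by vertex, gives
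\begin{equation}\label{azuma}
 \P(|F-\E F|\ge x)\le2e^{-2x^2/n}.
\end{equation}

\begin{thm}\label{main}
Let $p=p(n)\in[0,1]$ be arbitrary. There exist $a_n$ and $b_n>0$ such
that $(\log X_n-a_n)/b_n\dto\NN$ if and only if $n^2pq\to\infty$.
\end{thm}

If $n^2pq$ is bounded along a subsequence, then $G$ is empty or complete
with probability bounded away from zero, which excludes a continuous
limit law. Conversely, let $n^2pq\to\infty$. Every subsequence has a
further subsequence covered by one of Theorems~\ref{thm:var},
\ref{thm:sp}, \ref{thm:bd} and~\ref{thm:dense}. Where these assert the
normality of $X_n$ itself, $X_n\ge0$ forces $\V(X_n)=o(\mu_n^2)$, so
$\log X_n$ is normal as well. Normalizing by the median and a suitable
multiple of the interquartile range works along all these subsequences
at once. So Theorem~\ref{main} follows from those four theorems.

\subsection{Asymptotics of $\mu_n$}

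Until the end of Section~\ref{sec:var}, assume that $\limsup p<1$ and
$np\to\infty$. Define the real number $k$ by $(n-k)q^k=k$, and set
\[
 W:=k\log\kappa,\qquad\lambda:=\frac{k^2}n,\qquad
 \gamma:=\frac{k^2}{n^2},\qquad v_n:=\frac{p\lambda^2}{2q}.
\]
From $We^W=(n-k)\log\kappa$ we get $W\sim\log np\to\infty$. Hence
\begin{equation}\label{scales}
 k\asymp\frac Wp\to\infty,\qquad\frac kn\sim e^{-W},\qquad
 p\lambda\to0,\qquad v_n\asymp\frac{W^4}{n^2p^3}.
\end{equation}

\begin{thm}\label{thm:mean}
We have $\mu_n\sim w^*\Psi(k)$ and $\mu_n\asymp\bar Z\asymp w^*p^{-1/2}$,
where
\[
 w^*:=\frac{n^n\,q^{k(k-1)/2}}{\sqrt{2\pi k}\,k^k(n-k)^{n-k}},\qquad
 \Psi(k):=\sum_{x\in\mathbb Z-k}\frac{q^{x(x-1)/2}}{1+\kappa^x}.
\]
\end{thm}
For fixed $p$, this is the leading term in Theorem~2.1 of \citet{BHRZ},
and $\Psi$ is their periodic function.

\begin{proof}
Write $a=k+x$ and fix $B\ge1$. Uniformly for $|x|\le Bp^{-1/2}$, we have
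$x^2/k\to0$, and Stirling's formula gives $w_a\sim w^*q^{x(x-1)/2}$. The
ratio $w_{a+1}/w_a$ is at most $q^x$ for $a\ge k$ and at least $q^x$ for
$a\le k-1$. Therefore
\begin{equation}\label{wa}
 w_a\le Cw^*q^{x(x-1)/2}\qquad(0\le a\le n).
\end{equation}
For $|x|\le Bp^{-1/2}$ and a uniform $a$-set $I$, the variable
$(n-\max I)a/n$ tends to a standard exponential law. Also
$nq^a/a\sim q^x\asymp1$. So the average of $\theta_I$ is
$q^x/(1+q^x)+o(1)$. Now sum over $a$ and let $B\to\infty$, using
\eqref{wa} for the tails.
\end{proof}

\subsection{Overlaps}

\begin{lem}\label{overlap}
Let $j$ be the size of the intersection of two independent uniform sets
of sizes $a,b\le1.1k$. For each fixed $s\ge0$, uniformly in $a$ and $b$,
\[
 \E\bigl((j)_s\kappa^{\frac32\binom j2}\bigr)\le
 C\lambda^se^{Cp\lambda^2}.
\]
Moreover $\E(\kappa^{\binom j2};j\ge x)\le C2^{-x}$ for
$x\ge\max\{1,C\lambda\}$.
\end{lem}
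\begin{proof}
We have $\E(j)_r\le(2\lambda)^r$, so $\P(j=r)\le(2\lambda)^r/r!$. For
$r=s+u$ with $u\ge1$, this gives
\[
 (r)_s\kappa^{\frac32\binom r2}\P(j=r)\le
 C\lambda^s\bigl(C\lambda\kappa^{3u/4}/u\bigr)^u.
\]
The function $\lambda\kappa^{3u/4}/u$ is log-convex in $u$. For fixed $A$
and large $n$, it is at most $2/A$ at $u=A\lambda$, by \eqref{scales}. At
$u=1.1k$ it is $O(e^{-W+0.825W})=o(1)$. So for a large constant $A$, the
terms with $u\ge\max\{1,A\lambda\}$ are at most $C\lambda^s2^{-u}$. For
the other terms, $\kappa^{\frac32\binom r2}\le Ce^{Cp\lambda^2}$, and we
use $\E(j)_s\le(2\lambda)^s$.
\end{proof}

\section{Variance of $X_n$}\label{sec:var}

\begin{thm}\label{thm:var}
Assume that $\limsup p<1$ and $np\to\infty$.

\emph{(i)} If $v_n\to0$, then $\V(X_n)\sim v_n\mu_n^2$ and
$(X_n-\mu_n)/(\mu_n\sqrt{v_n})\dto\NN$.

\emph{(ii)} If $v_n\to v\in(0,\infty)$, then
$\V(X_n)\sim(e^v-1)\mu_n^2$ and $X_n/\mu_n\dto e^{\sqrt v\,\NN-v/2}$.
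\end{thm}

Part (i) contains \eqref{fixed}. We prove both parts by comparing
$X_n/\mu_n$ in $L^2$ with a function of $S$ alone. By \eqref{scales},
the hypotheses imply $p\ge cn^{-2/3}$, so that $k\ge cW\ge c\log n$ and
$v_n\ge cn^{-2}$.

\subsection{Truncation}

Let $\ve:=W^{-1/3}$. Let $X^\circ$ be the sum of the $\xi_I$ with
$||I|-k|\le\ve k$, and put $\mu^\circ:=\E X^\circ$. The number $Z_a$ of
independent $a$-sets satisfies
\[
 \E Z_a^2\le w_a^2\sum_{r\le a}\binom ar^2w_r^{-1}
 \le\frac{4^aw_a^2}{\min\{1,w_a\}},
\]
by log-concavity. Thus $\|Z_a\|_2\le2^a(w_a+\sqrt{w_a})$, and \eqref{wa}
gives
\begin{equation}\label{trunc}
 \|X_n-X^\circ\|_2\le C\mu_n\sum_{|x|>\ve k}e^{2|x|/\ve-\ve W|x|/5}
 \le C\mu_ne^{-kW^{1/3}/6}=O(n^{-3}\mu_n).
\end{equation}
On the retained sets, define probability measures
$\pi(I):=\E\xi_I/\mu^\circ$ and $\pi_0(I)\propto q^{\binom{|I|}2}$. By
Theorem~\ref{thm:mean}, $\pi\le C\pi_0$. Below, $\E_\pi$ and $\E_{\pi_0}$
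refer to two independent samples $I,J$, of sizes $a,b$, with
$j:=|I\cap J|$.

\subsection{The second moment}

\begin{prop}\label{second}
We have $\E(X^\circ/\mu^\circ)^2\le e^{v_n}+o(v_n)$.
\end{prop}
\begin{proof}
Condition on $I$ and $J$ both being independent sets. For each vertex
$w$, consider the two indicators that $w$ is counted by $D(I)$ and by
$D(J)$. They depend only on pairs whose larger element is $w$, so
different $w$ are independent. Compare their joint law with the product
of the two laws obtained by conditioning on $I$ alone and on $J$ alone.
The total variation distance is $2q^{a+b}(\kappa^j-1)$ if
$w>\max(I\cup J)$. It is $q^a(\kappa^j-1)$ if $w\in J$ and $w>\max I$,
similarly with $I$ and $J$ exchanged, and zero otherwise. Hence
\[
 \E(\xi_I\xi_J)\le q^{\binom a2+\binom b2}\kappa^{\binom j2}
 \bigl(\theta_I\theta_J+(\kappa^j-1)\delta_{I,J}\bigr),
\]
where
\[
 \delta_{I,J}:=2q^{a+b}(n-\max(I\cup J))
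 +q^a|J\cap(\max I,n]|+q^b|I\cap(\max J,n]|.
\]

\paragraph{The error term.}
Under $\pi_0$, given $a,b,j$, the mean of $\delta_{I,J}$ is at most
$C(q^{a+b}n/k+q^a+q^b)$. Since $w_aq^a=w_{a+1}(a+1)/(n-a)$, we have
$\E_{\pi_0}q^a=O(k/n)$. Finally $\kappa^j-1\le Cpj\kappa^{\frac12\binom
j2}$. By Lemma~\ref{overlap} with $s=1$, the error term contributes
$O(p\lambda k/n)=O(v_n/k)$. So
\[
 \E(X^\circ/\mu^\circ)^2\le\E_\pi\kappa^{\binom j2}+o(v_n).
\]

\paragraph{The case $v_n\to v>0$.}
Here $p\to0$ and $\lambda\to\infty$. By Chebyshev's inequality,
$j/\lambda\to1$ in probability under $\pi_0$, hence under $\pi$. So
$\kappa^{\binom j2}\to e^v$ in probability, and Lemma~\ref{overlap} with
$s=0$ gives uniform integrability.

\paragraph{The case $v_n\to0$.}
We have
\[
 \kappa^{\binom j2}\le1+\frac pq\binom j2
 +Cp^2\bigl((j)_3+(j)_4\bigr)\kappa^{\binom j2}.
\]
By Lemma~\ref{overlap}, the last term has mean
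$O(p^2\lambda^3+p^2\lambda^4)=o(v_n)$. It remains to show that
$\E_\pi\binom j2\le(1+o(1))\lambda^2/2$.

Fix a pair $e$. Given $|J|=b$ and $\max J=M$, the set $J$ is uniform
under $\pi$, so $e\subset J\setminus\{M\}$ has probability at most
$(b/M)^2$. For $M\ge(1-k^{-1/2})n$ this is at most $(1+o(1))\gamma$. The
event that $e\subset J$ and $M$ is smaller has $\pi_0$-probability at most
$C\gamma(1-k^{-1/2})^{k/2}=o(\gamma)$. So the pairs in $I\cap J$ avoiding
$\max J$ contribute at most $(1+o(1))\gamma k^2/2$. Each of the $O(k)$
pairs in $J$ containing $\max J$ lies in $I$ with probability
$O(\gamma)$, so these contribute $O(k\gamma)$. As $\gamma k^2=\lambda^2$,
the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}

Let $L:=(1-\gamma)^S(1+\gamma p/q)^{N-S}$ be the density of
$\mathscr{G}_{n,p(1-\gamma)}$ with respect to $\mathscr{G}_{n,p}$. Then
\[
 \E L=1,\qquad\E L^2=(1+\gamma^2p/q)^N=e^{v_n}+o(v_n).
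\]
Since $\theta_I$ increases with $q$,
\[
 \E(LX^\circ/\mu^\circ)\ge\E_\pi(1+\gamma p/q)^{\binom a2}
 =e^{v_n}+o(v_n).
\]
Together with Proposition~\ref{second} and \eqref{trunc}, this gives
\[
 \E(X_n/\mu_n-L)^2=o(v_n).
\]
The variance estimates follow. Also $\log L$ is an affine function of the
binomial variable $S$, with mean $\sim-v_n/2$ and variance $\sim v_n$. So
$(\log L+v_n/2)/\sqrt{v_n}\dto\NN$, which gives both limit laws.\qed

\section{Asymptotic normality in sparse graphs}\label{sec:sp}

\begin{thm}\label{thm:sp}
In each of the following cases,
$(\log X_n-\E\log X_n)/\sqrt{\V(\log X_n)}\dto\NN$.

\emph{(i)} $\limsup p<1$, $np\to\infty$ and $v_n\to\infty$. Here
$\V(\log X_n)\sim v_n$.

\emph{(ii)} $np\to0$ and $n^2p\to\infty$. Here
$\V(\log X_n)\sim\frac12(\log\frac43)^2n^2p$.
\end{thm}

In both cases $p\le n^{-3/5}$ for large $n$.

\subsection{From $X_n$ to $Z$}

\begin{lem}\label{XZ}
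If $p\le n^{-3/5}$, then $\E(Z/X_n)=O(1)$. Consequently
$\|F-\log X_n\|_2=O(1)$.
\end{lem}
\begin{proof}
For a nonempty independent set $J$, put $J^-:=J\setminus\{\max J\}$. By
\eqref{count}, $X_n=\sum_J1/D(J^-)$. Cauchy--Schwarz and $Z\ge2$ give
\[
 \frac Z{X_n}\le\frac4Z\sum_{J\ne\emptyset}D(J^-).
\]
Relabel the vertices uniformly at random; this preserves $Z$ and the law
of $G$. Let $|J|=a$, and let $\phi(J)$ count the vertices outside $J$
with no neighbor in $J$. A vertex $u\notin J$ exceeds $\max J^-$ with
probability $2/(a+1)$, independently of which element of $J$ is largest.
To be counted by $D(J^-)$, it must also have no neighbor in $J$ other
than $\max J$. So the mean of $D(J^-)$ is at most
\[
 1+\frac{2\phi(J)}{a+1}+\frac{2n}{a(a+1)}.
\]
Since $\sum_J\phi(J)/(|J|+1)\le Z$, we obtain
$\E(Z/X_n)\le20+4n\,\E\av{1\{|J|\le\sqrt n\}}$. Outside an event of
probability $O(e^{-n})$, we have $S\le n^{7/5}$. Then Tur\'an's theorem
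gives $Z\ge2^{\alpha(G)}\ge2^{n^{3/5}/3}$, whereas at most
$(n+1)^{\sqrt n}$ sets have size at most $\sqrt n$. This proves the first
claim, and the second follows from $X_n\le Z$.
\end{proof}

It therefore suffices to prove Theorem~\ref{thm:sp}, and
Theorem~\ref{thm:bd} below, with $F$ in place of $\log X_n$.

\subsection{Typical independent sets}

The next proof combines the second moment with concentration, as in
\citet{Fr90}.

\begin{lem}\label{typ}
Let $p\le n^{-3/5}$ and $np\to\infty$, and fix $\eta>0$. Two uniform
independent sets $I,J$ of $G$ satisfy, with total probability
$1-O(n^{-5})$,
\[
 \max\bigl\{||I|-k|,\ ||J|-k|,\ |I\cap J|\bigr\}\le\eta/p.
\]
\end{lem}
\begin{proof}
Call a set typical if its size is within $\eta/p=o(k)$ of $k$. By
\eqref{wa}, the expected number of atypical independent sets is at most
$\bar Ze^{-c/p}$. Since $\lambda=o(1/p)$, Lemma~\ref{overlap} shows that
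the expected number of pairs of typical independent sets with overlap
above $\eta/p$ is $O(\bar Z^22^{-\eta/p})$. So it suffices to show that
$F\ge\log\bar Z-o(1/p)$ with probability $1-O(n^{-5})$.

Apply the Paley--Zygmund inequality to the number of typical independent
sets. By Lemma~\ref{overlap}, $\P(Z\ge\bar Z/3)\ge ce^{-Cp\lambda^2}$.
Comparison with \eqref{azuma} yields
\[
 \E F\ge\log\bar Z-C\sqrt{n(1+p\lambda^2)}=\log\bar Z-o(1/p),
\]
because $np^2\to0$ and $np^3\lambda^2\asymp W^4/(np)\to0$. Now use
\eqref{azuma} with $x=n^{0.55}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sp}}

(i) Let $e=\{1,2\}$ and $\zeta:=\av{\sigma_1\sigma_2}_{G-e}$. By symmetry
and Lemma~\ref{typ},
\[
 q\,\E\zeta=\E\av{(|I|)_2}/(n)_2\ge(1-o(1))\gamma.
\]
Let $G'$ be $G$ without the vertices $1$ and $2$. Then $\zeta$ is at most
the probability that a uniform independent set of $G'$ contains no
neighbor of $1$ or $2$. Averaging over these neighbors,
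\[
 \E\zeta^2\le\E\av{q^{2|I\cup J|}}_{G'}
 \le q^{4k}e^{O(\eta)+o(1)}+O(n^{-5}).
\]
Here we applied Lemma~\ref{typ} to $G'$, for which $k$ changes by $O(1)$.
Since $q^{4k}\sim\gamma^2\ge n^{-4}$ and $\eta$ is arbitrary,
$\zeta/\gamma\to1$ in $L^2$. As $\gamma\to0$, \eqref{DF} gives
$\Delta_eF/\gamma\to1$ in $L^2$. By \eqref{ES},
$\V(F+\gamma S)=o(Npq\gamma^2)$. Since $\V(\gamma S)=Npq\gamma^2\sim v_n$,
the result follows from the normality of $S$.

(ii) Here $\Delta_eF=\log\frac43$ unless $e$ meets another edge, which
has probability at most $2np\to0$. So $\V(F+S\log\frac43)=o(n^2p)$, and
we conclude in the same way.\qed

\section{Bounded average degree}\label{sec:bd}

\begin{thm}\label{thm:bd}
Let $np\to d$, where $0<d<\infty$ is arbitrary. Then
$\V(\log X_n)\sim v(d)n$, with $v(d)\in(0,\infty)$ given by \eqref{vd},
and
\[
 \frac{\log X_n-\E\log X_n}{\sqrt{v(d)n}}\dto\NN.
\]
The same holds with $Z$ in place of $X_n$.
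\end{thm}

In this section, $\Lim$ is the upper limit as $n\to\infty$ and $np\to d$
jointly. In particular, it does not change when $G$ is replaced by
$G':=G-n$. Convergence in probability refers to the graph and the sampled
sets together, and $o_P(1)$ denotes a term tending to zero in this sense.

\subsection{The density}

We use the interpolation method of \citet{BGT}; see \citet{Sa16} for a
related use of it to prove concavity.

\begin{lem}\label{dens}
There is a constant $\rho=\rho(d)$ such that $|I|/n\to\rho$ in
probability.
\end{lem}
\begin{proof}
For $\mathbf h\in\mathbb R^n$, let
$F(\mathbf h):=\log\sum_I\exp(\sum_{i\in I}h_i)$, the sum being over
independent sets. Work first with the multigraph in which each ordered
pair $(i,j)$ carries a Poisson$(d/2n)$ number of edges; a loop excludes
its vertex. Let $f_n(h):=\E F(h,\dots,h)/n$.

Split the vertices into blocks of sizes $n_1,n_2$, with fields $h_1,h_2$.
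Interpolate the Poisson intensities linearly, from two disjoint copies of
the model on the blocks to the model on all vertices. An extra edge
$(i,j)$ changes $F(\mathbf h)$ by $-\sum_{r\ge1}\av{\sigma_i\sigma_j}^r/r$,
the average now being weighted by $\mathbf h$. So the derivative of
$\E F(\mathbf h)$ along the interpolation is
\[
 \frac d2\sum_{r\ge1}\frac1r\,\E\Bigl\langle\frac{x_1^2}{n_1}
 +\frac{x_2^2}{n_2}-\frac{(x_1+x_2)^2}n\Bigr\rangle\ge0,
\]
where $x_b$ counts the vertices of block $b$ common to $r$ independent
samples. Hence
\begin{equation}\label{super}
 \E F(\mathbf h)\ge n_1f_{n_1}(h_1)+n_2f_{n_2}(h_2).
\end{equation}
Taking $h_1=h_2$, Fekete's lemma shows that $f_n$ converges to a finite
convex function $f$.

Now take $n_1=n_2$ and $h_1=-h_2=h$. By symmetry, we may replace the
fields by independent uniform signs times $h$, at a cost of $O(\sqrt n)$
in $\E F(\mathbf h)$. Jensen's inequality for the average over the signs
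bounds the result by $nf_n(0)+n\log\cosh h$. So \eqref{super} gives
\[
 f(h)+f(-h)\le2f(0)+h^2.
\]
Being convex, $f$ is therefore differentiable at $0$. Put $\rho:=f'(0)$.

The multigraph and $G$ can be coupled to differ in $o(n)$ edges on
average. Together with bounded differences, this gives
$n^{-1}\log\av{e^{h|I|}}\to f(h)-f(0)$ in probability for $G$. Markov's
inequality, with small $h$ of either sign, completes the proof.
\end{proof}

\subsection{The overlap}

Put $t:=d\rho$, $y:=e^{-t}$ and $U:=d|I\cap J|/n$. Let $u\ge0$ be the
least number such that $\Lim\P(U>u+\ve)=0$ for every $\ve>0$.

\begin{lem}\label{dich}
Either $dy<3$, or both $u$ and $dy^2$ are less than $0.29$.
\end{lem}
\begin{proof}
Let $z:=ye^u$. We first prove
\begin{equation}\label{three}
 u\le t/2,\qquad u\le dyz,\qquad dy\le t(1+z).
\end{equation}
Let $b_r:=\Lim\E\av{U^r}$, so that $b_r^{1/r}\to u$. By symmetry,
\[
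 \E\av{U^{r+1}}=d\,\E\av{U_0^r\,1\{n\in I\cap J\}}+o(1),
\]
where $U_0$ is $U$ computed without the vertex $n$. Given $I$ and
$J\setminus\{n\}$, the probability that $n\in J$ is at most $1/2$. By
symmetry and Lemma~\ref{dens}, $b_{r+1}\le tb_r/2$, so $u\le t/2$.

Let $\psi(I)$ indicate that $I$ contains no neighbor of $n$. Then
\[
 \av{U_0^r\,1\{n\in I\cap J\}}_G
 =\frac{\av{U_0^r\psi(I)\psi(J)}_{G'}}{(1+\av\psi_{G'})^2}.
\]
Drop the denominator and average over the neighbors of $n$. This replaces
$\psi(I)\psi(J)$ by $q^{|I\cup J|}=y^2e^{U}+o_P(1)$. So
$b_{r+1}\le dyz\,b_r$, and $u\le dyz$.

Finally, $x:=\av\psi_{G'}$ satisfies $\E x\to y$, $\Lim\E x^2\le yz$ and
$\E\frac x{1+x}=\E\av{\sigma_n}\to\rho$. Cauchy--Schwarz gives
$y^2\le\rho(y+yz)$. This proves \eqref{three}, and shows that $\rho>0$.

Put $\ell:=\log(1/z)=t-u\ge t/2$. If $z\ge1/3$, then
$dy\le2(1+z)\ell\le\frac83\log3<3$, since $(1+z)\log(1/z)$ is decreasing.
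If $z\le1/3$, then $t=\ell+u\le\ell+tz(1+z)$, whence
\begin{equation}\label{dy}
 dy\le\frac{\log(1/z)}{(1+z)^{-1}-z}.
\end{equation}
The function $3/(1+z)-3z+\log z$ is concave on $[\frac1{10},\frac13]$ and
exceeds $0.12$ at both ends. So $dy<3$ on this interval too. For
$z<1/10$, the right side of \eqref{dy} multiplied by $z$ is increasing,
so $dyz<0.285$. Both $u$ and $dy^2$ are at most $dyz$.
\end{proof}

\subsection{Local approximation}

Define $g_v^{(0)}:=0$ and
\begin{equation}\label{g}
 g_v^{(r+1)}(G):=\frac{\tilde R}{1+\tilde R},\qquad
 \tilde R:=c_r\prod_{i\sim v}\bigl(1-g_i^{(r)}(G-v)\bigr),\qquad
 c_r:=y\,e^{d\,\E g^{(r)}}.
\end{equation}
Here $g^{(r)}$, without a vertex, is the value at the root of a
Galton--Watson tree with Poisson$(d)$ offspring. The factor $c_r$ makes
$\E\tilde R=y$ on this tree at every level. The value $g_v^{(r)}$ depends
only on the ball of radius $r$ around $v$. By the local convergence of
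$G$, its empirical law over $v$ converges in probability to the law of
$g^{(r)}$. Put $u_r:=d\,\E(g^{(r)})^2$. Then
$u_{r+1}\le d\,\E\tilde R^2=dy^2e^{u_r}$. So if $dy^2<0.29$, induction
gives $u_r\le1/2$ for all $r$.

\begin{prop}\label{local}
There is $\beta=\beta(d)<1$ such that, for every $r$,
\[
 \Lim\E|\av{\sigma_1}-g_1^{(r)}|\le2\beta^{r/2},\qquad
 \Lim\E|\av{\sigma_1\sigma_2}-g_1^{(r)}g_2^{(r)}|\le4\beta^{r/2}.
\]
\end{prop}
\begin{proof}
We use the pinning device of \citet{Mo08} and \citet{CKPZ}. Fix an
integer $K$, and choose $\tau$ uniformly in $\{0,\dots,K-1\}$. Choose
$\tau$ independent uniform vertices, and reveal their spins $\sigma_i$ in
a uniform independent set. Let $\av\cdot_*$ be the conditional average
given these spins, and put $m_i:=\av{\sigma_i}_*$.

\paragraph{Properties of the pinned measure.}
For independent uniform vertices $j_1,\dots,j_s$,
\begin{equation}\label{pin}
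 \E\Bigl|\Bigl\langle\prod_{l\le s}(1-\sigma_{j_l})\Bigr\rangle_*
 -\prod_{l\le s}(1-m_{j_l})\Bigr|\le C_sK^{-1/2}.
\end{equation}
Indeed, let $H_l$ be the mean conditional entropy of a random spin given
$l$ random spins. It is nonincreasing in $l$ and lies in $[0,\log2]$. The
conditional mutual information between $\sigma_{j_{l+1}}$ and
$(\sigma_{j_1},\dots,\sigma_{j_l})$ has mean
$\E(H_\tau-H_{\tau+l})\le(l\log2)/K$. Pinsker's inequality gives
\eqref{pin}.

Let $\Lambda$ be the empirical law of the pairs $(m_i,g_i^{(r)})$, and
write $\Lambda(\cdot)$ for integration in $(m,g)$. Then
\begin{equation}\label{Lam}
 \Lambda(m)=\rho+o_P(1),\qquad d\Lambda(m^2)\le u+o_P(1).
\end{equation}
The first relation follows from Lemma~\ref{dens}. For the second,
$d\Lambda(m^2)=\av U_*$. There are at most $2^K$ outcomes of the pinned
spins, so Cauchy--Schwarz gives
$(\E\av{1\{U>u+\ve\}}_*)^2\le2^K\P(U>u+\ve)\to0$.

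\paragraph{Adding a vertex.}
Let $\varphi\ge0$ be continuous on $[0,1]^2$, and put
$a_r:=\Lim\E\varphi(m_n,g_n^{(r)})=\Lim\E\Lambda(\varphi)$. The vertex
$n$ is pinned with probability $O(K/n)$. Otherwise, let $R$ be the pinned
average of $\psi$ in $G'$. Then $m_n=R/(1+R)$. Moreover, the probability
of the pinned spins in $G$ equals their probability in $G'$ multiplied by
$(1+R)/(1+\av\psi_{G'})\le1+R$. Therefore
\begin{equation}\label{cavity}
 a_{r+1}\le\Lim\E\Bigl[(1+R)\,\varphi\Bigl(\frac R{1+R},
 \frac{\tilde R}{1+\tilde R}\Bigr)\Bigr].
\end{equation}
On the right, the pinned spins are drawn in $G'$, independently of the
neighbors of $n$. Up to $o(1)$ in total variation, these neighbors are a
Poisson$(d)$ number of independent uniform vertices. By \eqref{pin}, we
may replace $R$ by $\prod_{i\sim n}(1-m_i)$, at a cost $\ve_K$ in
\eqref{cavity} that tends to zero as $K\to\infty$.

Now $R$ and $\tilde R/c_r$ are products of $1-m$ and $1-g$ over a Poisson
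process of intensity $d\Lambda$, where $\Lambda$ refers to $G'$. Write
$\E_\Lambda$ for the average over this process, so that
$\E_\Lambda\prod\chi=e^{-d\Lambda(1-\chi)}$ for any bounded $\chi$. By
\eqref{g} and \eqref{Lam}, both $\E_\Lambda R$ and $\E_\Lambda\tilde R$
equal $y+o_P(1)$.

\paragraph{The case $dy<3$.}
Take $\varphi(m,g):=(\sqrt{1-m}-\sqrt{1-g})^2$. Put $a:=\sqrt R\le1$ and
$b:=\sqrt{\tilde R}$. The integrand in \eqref{cavity} equals
\[
 \frac{(a-b)^2(a+b)^2}{(1+b^2)(\sqrt{1+a^2}+\sqrt{1+b^2})^2}
 \le\frac{(a-b)^2(1+b)^2}{(1+b^2)(4+(1+b)^2)}\le\frac{(a-b)^2}3.
\]
The first step uses $(\sqrt{1+a^2}+\sqrt{1+b^2})^2\ge4+(a+b)^2$ and
$a\le1$. The second amounts to $2-4b+3b^2+2b^3+b^4\ge0$. Since
$1-\sqrt{(1-m)(1-g)}=(m+g+\varphi)/2$,
\[
 \E_\Lambda\bigl(\sqrt R-\sqrt{\tilde R}\bigr)^2
 =2y\bigl(1-e^{-d\Lambda(\varphi)/2}\bigr)+o_P(1)
 \le dy\,\Lambda(\varphi)+o_P(1).
\]
So $a_{r+1}\le\beta a_r+\ve_K$, with $\beta:=dy/3$.

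\paragraph{The case $dy\ge3$.}
Take $\varphi(m,g):=(m-g)^2$. The integrand is at most $(R-\tilde R)^2$.
Regard $m$ and $g$ as vectors in $L^2$ of the measure $d\cdot\Lambda$. By
Lemma~\ref{dich}, \eqref{Lam} and $u_r\le1/2$, we have
$x:=\max\{\|m\|^2,\|g\|^2\}\le1/2+o_P(1)$. Up to $o_P(1)$,
\begin{align*}
 \E_\Lambda(R-\tilde R)^2
 &=y^2\bigl(e^{\|m\|^2}+e^{\|g\|^2}-2e^{(m,g)}\bigr)
 =y^2\sum_{s\ge1}\frac{\|m^{\otimes s}-g^{\otimes s}\|^2}{s!}\\
 &\le y^2\|m-g\|^2\sum_{s\ge1}\frac{s^2x^{s-1}}{s!}
 =dy^2(1+x)e^x\Lambda(\varphi).
\end{align*}
As $0.29\cdot\frac32e^{1/2}<0.72$, we get $a_{r+1}\le\beta a_r+\ve_K$
with $\beta:=0.72$.

\paragraph{Conclusion.}
In both cases $\limsup_{K\to\infty}a_r\le\beta^r$ and
$(m-g)^2\le4\varphi$. Given $G$, the means of $m_1$ and
$\av{\sigma_1\sigma_2}_*$ are $\av{\sigma_1}$ and
$\av{\sigma_1\sigma_2}$, while the $g_i^{(r)}$ are fixed. Apply Jensen's
inequality, symmetry and \eqref{pin} with $s=2$, and let $K\to\infty$.
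\end{proof}

By Proposition~\ref{local}, $(g^{(r)})$ is Cauchy in $L^1$. Its limit $m$
is a function of the tree, with mean $\rho$. Hence $c_r\to1$, and
$m=R/(1+R)$ with $R=\prod(1-m_i)$, the product being over the children of
the root.

\subsection{Proof of Theorem~\ref{thm:bd}}

For $e=\{i,j\}$, let
$D_e:=-\log(1-\min\{g_i^{(r)}g_j^{(r)},\frac14\})$, computed in $G-e$. By
\eqref{DF} and Proposition~\ref{local},
\begin{equation}\label{De}
 \Lim\E|\Delta_eF-D_e|\le6\beta^{r/2}.
\end{equation}

\paragraph{Variance.}
The pair $(G,G_s)$ converges locally to a pair of Galton--Watson trees.
In it, each shared vertex has Poisson$(sd)$ shared children, and
Poisson$((1-s)d)$ further children in each tree, with independent
subtrees. Let $(m_1,m_1^s)$ and $(m_2,m_2^s)$ be independent copies of
the pair of root values of $m$. Apply \eqref{cov} and \eqref{De}, and let
$n\to\infty$ and then $r\to\infty$. We obtain
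\begin{equation}\label{vd}
 \frac{\V(F)}n\to v(d):=\frac d2\int_0^1
 \E\bigl[\log(1-m_1m_2)\log(1-m_1^sm_2^s)\bigr]\,ds.
\end{equation}
The lower bound in \eqref{ES} gives $v(d)\ge d\rho^4/2>0$.

\paragraph{Normality.}
As in \citet{SAT}, we use a martingale. Reveal the pairs in a fixed
order. The increments of the Doob martingale of $F$ are
$(p-1\{e\in G\})h_e$, where $h_e$ is the conditional mean of $\Delta_eF$
given the earlier pairs. They are bounded. By the martingale central
limit theorem \citep[Corollary~3.1]{HH80}, it suffices to show that
$n^{-1}pq\sum_eh_e^2\to v(d)$ in probability. Its mean converges to
$v(d)$ by \eqref{vd}.

Define $\tilde h_e$ from $D_e$ in the same way. By \eqref{De}, replacing
$h_e$ by $\tilde h_e$ changes the normalized sum by
$O(\beta^{r/2})+o(1)$ in $L^1$. For disjoint pairs $e,e'$,
\[
 \tilde h_e^2\tilde h_{e'}^2
 =\E\bigl(D_e(G^1)D_e(G^2)D_{e'}(G^3)D_{e'}(G^4)\mid G\bigr),
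\]
where $G^1,G^2$ are independent resamplings of $G$ from $e$ onwards, and
$G^3,G^4$ from $e'$ onwards. Mark each pair by the graphs $G^l$ that
contain it. The marks are independent, and each is nonempty with
probability at most $4p$. So the marked neighborhoods of $e$ and $e'$ of
any fixed radius are within $o(1)$ of independent in total variation,
uniformly in $e,e'$. Thus
$\operatorname{Cov}(\tilde h_e^2,\tilde h_{e'}^2)=o(1)$ uniformly, and
$n^{-1}pq\sum_e\tilde h_e^2$ has variance $o(1)$. Letting $r\to\infty$
proves the theorem for $F$. Lemma~\ref{XZ} transfers it to
$\log X_n$.\qed

\section{Very dense graphs}\label{sec:dense}

\begin{thm}\label{thm:dense}
If $q\to0$ and $n^2q\to\infty$, then
$(X_n-\mu_n)/\sqrt{\V(X_n)}\dto\NN$.
\end{thm}

Here $X_n$ need not be close to a linear function of the edges. We apply
\eqref{cov} twice to its characteristic function, in the spirit of the
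second-order Poincar\'e inequalities of \citet{KRT}. Write $X:=X_n$,
$\varsigma^2:=\V(X)$, $X^{(a)}:=\sum_{|I|=a}\xi_I$ and
$\mu':=\sum_{a\ge2}\E X^{(a)}$. By passing to subsequences, we may treat
the ranges of $q$ below separately.

\subsection{Size of the differences}

Let $C_{e,e'}$ count the independent sets of $G-e-e'$ containing the pair
$e$. By \eqref{count}, $0\le\Delta_eX\le\Delta_eZ\le C_{e,e'}$, whatever
the status of $e'$. Put
\[
 Q(z):=\sum_{b\ge0}\binom nbz^bq^{\binom b2+2b},\qquad Q:=Q(1)\ge1.
\]
For every fixed integer $r\ge1$,
\begin{equation}\label{Lr}
 \|C_{e,e'}\|_r\le4Q(2^r)\le n^{o(1)}Q.
\end{equation}
To see this, list $r$ such sets. The $i$th consists of $e$, some vertices
of $e'$ or of earlier sets, and $b_i$ new vertices. The old vertices can
be chosen in at most $2^{2+b_1+\dots+b_{i-1}}$ ways, and the new ones
require $\binom{b_i}2+2b_i$ further non-edges. This proves the first
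inequality. For the second, the terms with $b\ge4\log_\kappa n$ sum to
$o(1)$, and $2^{rb}=n^{o(1)}$ for the others because $\kappa\to\infty$.

The variable $X^{(1)}$ is a sum of independent indicators, with variance
\[
 \sum_{0\le l<n}p^l(1-p^l)\asymp\min\{n^2q,1/q\}.
\]
Suppose that $nq\le1$. Then $0\le\Delta_e(X-X^{(1)})\le C_{e,e}-1$. The
right side has bounded fourth moment, and it vanishes with probability
at least $1-nq^2$. By \eqref{ES}, $\V(X-X^{(1)})=o(n^2q)$, and the theorem
follows. From now on, $nq\ge1$.

\begin{lem}\label{pivot}
Let $B:=q\sum_e\E\Delta_eX+q^2\sum_{e\ne e'}\E|\Delta_e\Delta_{e'}X|$.
Then $Q=O(\varsigma)$ and $Q^2B\le n^{-1/6+o(1)}\varsigma^3$.
\end{lem}
\begin{proof}
The factors $q$ and $q^2$ in $B$ amount to summing over non-edges only.
If $\xi_I=1$ and $|I|=a$, fix a witness, namely the $M:=\binom{a+1}2$
non-edges within one extension $I\cup\{w\}$. A non-edge with
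$\Delta_e\xi_I\ne0$ lies in the witness. If two non-edges have
$\Delta_e\Delta_{e'}\xi_I\ne0$, then either both lie in the witness, or
one does and the other lies in a fixed witness of the graph with the
first added. So $I$ contributes at most $(M+3M^2)\xi_I$.

A singleton contributes only if $1\le D(I)\le2$, and the expected number
of such singletons is at most $2/q$. Sizes $a>C\log n$ contribute $o(1)$.
Hence
\[
 B\le n^{o(1)}(1/q+\mu').
\]
The $\xi_I$ are decreasing functions of $G$, so they are positively
correlated by Harris's inequality. Also $q\sum_e\E\Delta_eX\ge\mu'$.
These facts and \eqref{ES} give
\[
 \varsigma^2\ge c(1/q+\mu'),\qquad\varsigma^2\ge c\mu'^2/(n^2q).
\]
For $a=O(\log n)$, at least a third of the $a$-sets have
$n-\max I\ge n/(2a)$. Since $\theta_I\ge\frac12\min\{1,q^a(n-\max I)\}$,
it follows that $\E X^{(a)}\ge c\min\{w_a,w_{a+1}\}$.

If $q\le n^{-1/3}$, then $Q=O(1+nq^2)$ and $B\le n^{o(1)}\varsigma^2$.
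When $nq^2\le1$, we have $Q^2/\varsigma=O(q^{1/2})$. When $nq^2\ge1$, we
have $\mu'\ge cn^2q$, so $Q^2/\varsigma=O(nq^{7/2})$. Both bounds are
$O(n^{-1/6})$.

If $q\ge n^{-1/3}$, the mode $a^*$ of $(w_a)$ satisfies
$3\le a^*=O(\log n)$. From $w_{a^*+1}\le w_{a^*}$ we get
$w_{a^*}\le2w_{a^*-1}/q\le C\mu'/q$. Comparing the $b$th term of $Q$ with
$w_{b+2}$ gives
\[
 Q\le n^{o(1)}\frac{w_{a^*}}{n^2q}\le n^{o(1)}\frac{\mu'}{n^2q^2}.
\]
Also $\mu'\ge cn^2q\ge c/q$. So $Q/\varsigma\le n^{-1+o(1)}q^{-3/2}$ and
$Q^2B/\varsigma^3\le n^{-1+o(1)}q^{-5/2}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

Let $\phi(t):=\E e^{it(X-\mu_n)}$ and
$\Gamma:=pq\sum_e\Delta_eX\cdot\T\Delta_eX$, so that
$\E\Gamma=\varsigma^2$. By \eqref{cov} and Taylor's formula,
\[
 \bigl|\phi'(t)+t\,\E(\Gamma e^{it(X-\mu_n)})\bigr|
 \le t^2q\sum_e\E\bigl((\Delta_eX)^2\,\T\Delta_eX\bigr).
\]
A second application of \eqref{cov} gives
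\[
 \bigl|\E\bigl((\Gamma-\varsigma^2)e^{itX}\bigr)\bigr|
 \le|t|q\sum_{e'}\E\bigl(|\Delta_{e'}\Gamma|\,\T\Delta_{e'}X\bigr).
\]
Since $|\Delta_{e'}\T f|\le\T|\Delta_{e'}f|$, the product rule yields
\[
 |\Delta_{e'}\Gamma|\le q\sum_{e\ne e'}\bigl(|\Delta_e\Delta_{e'}X|\,
 \T C_{e,e'}+C_{e,e'}\,\T|\Delta_e\Delta_{e'}X|\bigr).
\]
Every resulting term has the form $\E(V_1V_2V_3)$ with $V_l\ge0$, where
$\E V_3$ is $\E\Delta_eX$ or $\E|\Delta_e\Delta_{e'}X|$. By \eqref{Lr},
$\|V_l\|_r\le n^{o(1)}Q$ for every fixed $r$. So the probability that
$V_1$ or $V_2$ exceeds $n^{1/100}Q$ is smaller than any power of $1/n$.
H\"older's inequality on this event gives
\[
 \E(V_1V_2V_3)\le n^{1/50}Q^2\,\E V_3+O(n^{-5}Q^3).
\]
Summing and using Lemma~\ref{pivot}, we obtain
\[
 |\phi'(t)+\varsigma^2t\phi(t)|\le Ct^2(n^{1/50}Q^2B+n^{-1}Q^3)
 =t^2\,o(\varsigma^3),
\]
uniformly in $t$. Integrating this differential inequality gives
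$\phi(t/\varsigma)\to e^{-t^2/2}$.\qed

\section*{Concluding remarks}

Suppose that $\limsup p<1$ and $n^2p\to\infty$. Then $p_*$ is the
threshold at which the expected cost stops being typical. If $p\gg p_*$,
Theorem~\ref{thm:var} gives $X_n/\mu_n\to1$ in probability. If
$p\ll p_*$, then $X_n/\mu_n\to0$ in probability, because this ratio is
tight by Markov's inequality, while $\log X_n$ has Gaussian fluctuations
of unbounded size.

Two refinements are not treated here. We give no closed form for the
variance when $p\to1$. Also, the law of $m$ in \eqref{vd} is identified
as the limit of \eqref{g}, which involves the limiting density $\rho$; we
have not shown that it is the only solution of the distributional
equation $m\stackrel d=R/(1+R)$.

\end{document}
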